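\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathfrak L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof that the Kingman tree length process has infinite quadratic variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The compensated length of the genealogical tree of a stationary Moran population converges, as the population size grows, to a c\`adl\`ag process. Dahmer, Knobloch and Wakolbinger (2014) proved, by analysing the look-down graph, that this process has infinite quadratic variation and is therefore not a semimartingale. We give a short proof that counts the families dying out in the finite Moran model. Its only estimate is Chebyshev's inequality for a sum of independent exponential variables.
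\end{abstract}

\section{Introduction and main result}

Kingman's coalescent \cite{Ki82} describes the ancestry of a neutral population of constant size. A convenient setting for it is the Moran model \cite{Mo58} with $N\ge2$ individuals and time running through $\RR$. Each unordered pair of individuals is hit by a reproduction event at rate $1$. One member of the pair, chosen by a fair coin, then dies and is replaced by a child of the other. Followed backwards from any fixed time, the ancestral lines of the population form a Kingman $N$-coalescent: while there are $j$ lines, the next merger of two of them occurs at rate $\binom j2$.

Let $\mathcal R^N_t$ be the tree formed by these lines between time $t$ and the most recent common ancestor, and let $\ell(\mathcal R^N_t)$ be the sum of its branch lengths. We take the right-continuous version of
\[
\LL^N_t:=\ell(\mathcal R^N_t)-2\log N,\qquad t\in\RR .
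\]
Pfaffelhuber, Wakolbinger and Weisshaupt \cite[Theorem~1]{PWW11} proved that
\begin{equation}\label{weak}
\LL^N\longrightarrow\LL\quad\text{in law as }N\to\infty
\end{equation}
in the space $\DD$ of c\`adl\`ag functions on $\RR$ with the Skorokhod topology. This defines the \emph{Kingman tree length process} $\LL$, and it is the only fact about $\LL$ that we shall use. Other functionals of the evolving tree have also been studied, among them its depth \cite{PW06} and its external length \cite{DK17}.

It was asked in \cite{PWW11} whether $\LL$ is a semimartingale. Dahmer, Knobloch and Wakolbinger \cite{DKW14} showed that it is not, because its squared jumps are not summable. Their proof, the only one we know of, takes place in the look-down graph of Donnelly and Kurtz \cite{DK99}. It identifies the laws of the Moran and look-down length processes and invokes a strong form of \eqref{weak} from \cite{PWW11}. It then shows that the death times of the lines born at the various levels form independent Poisson processes, and controls the life-lengths of these lines by a large deviation principle from \cite{DPS15}.

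We keep from \cite{DKW14} the plan of summing squared jumps, but need none of these four tools. The idea is as follows. Split the population into families according to their ancestors at time $r$. When one of these families dies out at time $u$, the tree loses a branch of length at least $u-r$. For small $h$ and large $N$, about $2/h$ families are left at time $r+h$. Hence an interval whose length is of order $\eps$ contains at least of the order of $\eps^{-1}$ jumps of size $\eps$ or more, and a fixed interval contains at least of the order of $\eps^{-2}$ of them. This is too many for a square summable collection.

The link between the loss of old families and large jumps already appears in \cite{PWW11}, where it serves to prove tightness. The $2/h$ law is classical, see \cite[Section~4.2]{Al99}, and a version holding at all times simultaneously is given in \cite{DGP13}. We need only a crude form of it, which we prove in Section~\ref{sec:moran}.

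Write $\Delta x_u:=x_u-x_{u-}$ for $x\in\DD$. The next two statements are Proposition~2 and the main result, Theorem~2, of \cite{DKW14}.

\begin{theorem}\label{th:jumps}
For all $s<t$ we have $\sum_{s<u\le t}(\Delta\LL_u)^2=\infty$ almost surely.
\end{theorem}

\begin{theorem}\label{th:main}
Almost surely the following holds. For all $s<t$ and every sequence of partitions $s=\rho^{(n)}_0<\dots<\rho^{(n)}_{l(n)}=t$ whose mesh tends to $0$,
\[
\lim_{n\to\infty}\sum_{j=1}^{l(n)}\Big(\LL_{\rho^{(n)}_j}-\LL_{\rho^{(n)}_{j-1}}\Big)^2=\infty .
\]
\end{theorem}

A semimartingale has almost surely finite quadratic variation on compact intervals \cite[Theorem~II.22]{Pr04}, so $\LL$ is not a semimartingale in any filtration.

Both theorems come from one bound on the number of jumps in a short interval. For $x\in\DD$, $\eps>0$ and a bounded interval $I$, let
\[
J_\eps(x,I):=\#\{u\in I:\ |\Delta x_u|\ge\eps\}.
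\]
This number is finite because $x$ is c\`adl\`ag.

\begin{proposition}\label{prop:window}
For all $r\in\RR$ and $k\in\NN$,
\[
\PP\Big(J_{1/(2k)}\big(\LL,(r,r+\tfrac3k]\big)\ge k\Big)\ge1-\frac{24}k .
\]
\end{proposition}

\section{Families in the Moran model}\label{sec:moran}

Fix $r\in\RR$. The \emph{family} of an individual alive at time $r$ consists of that individual and all its descendants. For $h>0$ let $A^N_r(h)$ be the number of these families that have a living member at time $r+h$.

\begin{lemma}\label{lm:extinction}
Almost surely, for $0<a<b$,
\[
J_a\big(\LL^N,[r+a,r+b]\big)\ge A^N_r(a)-A^N_r(b).
\]
\end{lemma}

\begin{proof}
Exactly $A^N_r(a)-A^N_r(b)$ families die out during $(r+a,r+b]$. They do so at distinct times, since individuals die one at a time. Let $u$ be one of these times. The individual that dies at $u$ is the last of its family, so during $[r,u)$ its ancestral line is disjoint from those of the other $N-1$ individuals. Its external branch therefore has length at least $u-r$. The new tree $\mathcal R^N_u$ is the subtree spanned by those $N-1$ individuals, together with a branch of length zero for the newborn. Hence $\Delta\LL^N_u\le-(u-r)<-a$.
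\end{proof}

\begin{lemma}\label{lm:number}
For $m\in\NN$ and $N\ge4m$,
\[
\PP\big(A^N_r(\tfrac1m)\le m\big)\le\frac{16}m
\qquad\text{and}\qquad
\PP\big(A^N_r(\tfrac3m)>m\big)\le\frac{16}m .
\]
\end{lemma}

\begin{proof}
For fixed $h$, the variable $A^N_r(h)$ is the number of ancestors at time $r$ of the population at time $r+h$. Thus $\PP(A^N_r(h)\le m)=\PP(T\le h)$, where $T$ is the time a Kingman $N$-coalescent needs to reach $m$ lines. This time is a sum of independent exponential variables with rates $\binom j2$, $m<j\le N$, so
\[
\EE T=\frac2m-\frac2N\in\Big[\frac3{2m},\frac2m\Big],
\qquad
\operatorname{Var}T=\sum_{j=m+1}^N\binom j2^{-2}\le\frac2{m^2}\,\EE T\le\frac4{m^3}.
\]
Each of the events $\{T\le\frac1m\}$ and $\{T>\frac3m\}$ implies $|T-\EE T|\ge\frac1{2m}$. By Chebyshev's inequality this has probability at most $16/m$.
\end{proof}

\section{Proof of Theorem~\ref{th:jumps}}

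We first prove Proposition~\ref{prop:window}. The passage to the limit rests on the standard fact that large jumps survive Skorokhod convergence (compare \cite[Lemma~1]{DKW14}); we include the argument.

\begin{proof}[Proof of Proposition~\ref{prop:window}]
Put $a=\frac1{2k}$, $b=\frac3k$ and
\[
F:=\big\{x\in\DD:\ J_a(x,[r+a,r+b])\ge k\big\}.
\]
Let $N\ge8k$. By Lemma~\ref{lm:number}, applied with $m=2k$ and with $m=k$, we have both $A^N_r(a)>2k$ and $A^N_r(b)\le k$ with probability at least $1-\frac8k-\frac{16}k$. Lemma~\ref{lm:extinction} then gives $\PP(\LL^N\in F)\ge1-\frac{24}k$.

The set $F$ is closed. Indeed, let $x^n\in F$ converge to $x$. There are increasing homeomorphisms $\lambda_n$ of $\RR$ such that $\lambda_n\to\mathrm{id}$ and $x^n-x\circ\lambda_n\to0$, both locally uniformly. Given $0<\delta<a$, for large $n$ the map $\lambda_n$ sends the jump times counted by $J_a(x^n,[r+a,r+b])$ injectively into
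\[
\big\{u\in[r+a-\delta,\,r+b+\delta]:\ |\Delta x_u|\ge a-\delta\big\}.
\]
These sets are finite, have at least $k$ elements, and decrease as $\delta\downarrow0$. Their intersection therefore has at least $k$ elements, which says that $x\in F$.

By \eqref{weak} and the portmanteau theorem,
\[
\PP(\LL\in F)\ge\limsup_{N\to\infty}\PP(\LL^N\in F)\ge1-\frac{24}k .
\]
Since $[r+a,r+b]\subset(r,r+\frac3k]$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:jumps}]
For $k\ge3/(t-s)$, place $n_k:=\lfloor k(t-s)/3\rfloor$ disjoint intervals of the form $(r,r+\frac3k]$ inside $(s,t]$. Let $B_k$ be the fraction of them in which $\LL$ has fewer than $k$ jumps of absolute size at least $\frac1{2k}$. Proposition~\ref{prop:window} gives $\EE B_k\le24/k$, so $\liminf_kB_k=0$ almost surely by Fatou's lemma. Since $J_{1/(2k)}(\LL,(s,t])\ge k\,n_k(1-B_k)$, we obtain
\begin{equation}\label{many}
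\limsup_{k\to\infty}\frac{J_{1/(2k)}(\LL,(s,t])}{k^2}\ge\frac{t-s}3\qquad\text{almost surely.}
\end{equation}
On the other hand, if $x\in\DD$ satisfies $\sum_{s<u\le t}(\Delta x_u)^2<\infty$, then
\[
\eps^2J_\eps(x,(s,t])=\sum_{s<u\le t}\eps^2\,\mathbf 1_{\{|\Delta x_u|\ge\eps\}}\longrightarrow0\qquad\text{as }\eps\downarrow0
\]
by dominated convergence, each summand being at most $(\Delta x_u)^2$. Such a path cannot satisfy the inequality in \eqref{many}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

This last step is deterministic and is the same as in \cite{DKW14}. Applying Theorem~\ref{th:jumps} to all intervals with rational endpoints, we see that almost every path $x$ of $\LL$ satisfies $\sum_{s<u\le t}(\Delta x_u)^2=\infty$ for all $s<t$. Fix such a path, an interval $[s,t]$, and a sequence of partitions with mesh tending to $0$.

Let $U\subset(s,t]$ be finite. For large $n$ the points of $U$ lie in different cells $(\rho^{(n)}_{j-1},\rho^{(n)}_j]$. As $x$ is c\`adl\`ag, its increment over the cell containing $u\in U$ converges to $\Delta x_u$. Hence
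\[
\liminf_{n\to\infty}\sum_{j=1}^{l(n)}\Big(x_{\rho^{(n)}_j}-x_{\rho^{(n)}_{j-1}}\Big)^2\ge\sum_{u\in U}(\Delta x_u)^2 .
\]
The supremum of the right-hand side over all finite $U$ is infinite. \hfill$\square$

\end{document}
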